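# Exact Hawking spectrum of massive Dirac particles from the accelerating three-dimensional black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hawking emission of Dirac particles from the accelerating BTZ black hole is calculated without the WKB approximation, for any particle mass and frequency. The background has no rotational symmetry, so we expand the field in exact multipoles about two centres. In the rapidly accelerating phase, where radiation can escape, this gives the greybody factor as a convergent series for every black hole mass. For large black holes we reduce it to a closed form with an exponentially small error and integrate the spectrum exactly. The known Hawking temperature is recovered. The emission rate, however, depends on the particle mass and is exponentially small for heavy particles.

## 1 Introduction

The black hole of Bañados, Teitelboim and Zanelli (BTZ) [1] is locally AdS₃, and many questions about quantum fields can be answered exactly on it. Its emission rate for fermions is one example [2].

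Accelerating BTZ black holes arise from the three-dimensional C-metric [3, 4]. Their global structure and their embedding in AdS₃ were worked out in Refs. [5, 6], and rotation was added in Ref. [7]. The force is supplied by a wall or a strut attached to the horizon. Above a critical strut tension an acceleration horizon appears, and the solution is called rapidly accelerating.

Hawking radiation [8] is often studied as a tunneling process [9, 10]. Gillani, Ahmed and Rehman [11] applied this method to Dirac particles on the accelerating BTZ black hole. At leading WKB order they obtained the Hawking temperature, and they concluded that massive and massless particles are emitted at the same rate. Their separation of variables treats $\partial_\phi$ as a Killing vector, which it is not when the acceleration is nonzero. The tunneling factor also omits the greybody factor, which measures how much radiation escapes. The same authors recently studied this factor for a massless scalar on a rotating background, at low frequency and after averaging the equation over the angle [12]. Scalar quasinormal modes were considered in Ref. [13], and greybody factors of the four-dimensional C-metric in Ref. [14]. To our knowledge, no exact greybody factor is known for the accelerating BTZ black hole.

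In this work we solve the scattering problem of the massive Dirac field throughout the rapid phase. The emission rate is given by Eqs. (3.6), (4.15) and (4.16). Its closed form for large black holes is given by Eqs. (5.4), (5.5), (5.8) and (5.9).

Several tools are borrowed. The thermal factor follows from Unruh's argument [15]. The separated solutions are of the type known on hyperbolic space [16]. The two-centre expansion is the multiple scattering method [17], and the convergence of the re-expansion uses the idea of a Pincherle basis [18]. Standard properties of the hypergeometric function $F={}_2F_1$ and of Jacobi polynomials are taken from Ref. [19].

Section 2 presents the geometry, and Section 3 reduces the emission rate to a scattering problem. Section 4 solves this problem. Section 5 treats large black holes, and the last section discusses the results.

## 2 Accelerating BTZ black holes

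We set $\hbar=1$ and $\Lambda=-1$. The accelerating solution of $G_{\mu\nu}+\Lambda g_{\mu\nu}=0$ is [3, 6]

$$
ds^2=\frac1{\chi^2}\Big[-f\,dt^2+\frac{dr^2}{f}+r^2d\phi^2\Big],\qquad \chi=1+\alpha r\cosh b\phi,\qquad f=(1+\alpha^2b^2)r^2-b^2. \tag{2.1}
$$

Here $\alpha$ is the acceleration parameter, and $b=\sqrt{M-k}>0$ in the notation of Ref. [11]. The constant term of $\chi$ is missing from the expression printed there. The surfaces $\phi=\pm\pi$ are identified, which produces a defect of tension $-K/4\pi G$. We define

$$
a=\alpha b,\qquad \tilde a=\sqrt{1+a^2},\qquad r_+=b/\tilde a,\qquad \kappa=\tfrac12f'(r_+)=b\tilde a,\qquad K=a\sinh\pi b .
$$

For $|K|<1$, the slow phase, the only horizon is that of the black hole. The rapid phase is $K>1$.

Put $\tau=\kappa t$ and $r=r_+\coth\zeta$, where $\zeta$ may pass through zero. Then

$$
ds^2=\frac{-d\tau^2+d\zeta^2+b^2\cosh^2\!\zeta\,d\phi^2}{W^2},\qquad W=\tilde a\sinh\zeta+a\cosh\zeta\cosh b\phi ,
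$$

and the exterior is $W>0$. The functions

$$
N=\frac1W,\qquad Z_0=\frac{\tilde a\cosh\zeta\cosh b\phi+a\sinh\zeta}{W},\qquad Z_1=\frac{\cosh\zeta\sinh b\phi}{W}
$$

satisfy $Z_0^2-Z_1^2-N^2=1$ and $ds^2=-N^2d\tau^2+dN^2+dZ_1^2-dZ_0^2$. In terms of $z=X+iY=(Z_1+iN)/(1+Z_0)$ we obtain

$$
ds^2=\Omega^2\big(-Y^2d\tau^2+dX^2+dY^2\big),\qquad \Omega=\frac{2}{1-|z|^2},\qquad N=\Omega Y. \tag{2.2}
$$

A static slice thus lies in the upper half of the Poincaré disc. The arc $|z|=1$ is the conformal boundary. The diameter $Y=0$ is a Killing horizon, with proper length coordinate $\Theta=2\,\mathrm{artanh}X$. The metric (2.2) is invariant under the translations

$$
z\mapsto z_d=\frac{z-\tanh(d/2)}{1-z\tanh(d/2)},
$$

which move the point $\Theta=d$ to the origin.

Since $\tanh b\phi=Z_1/(\tilde aZ_0-a)$, the surfaces $\phi=\pm\pi$ are $\tilde aZ_0\sinh\pi b\mp Z_1\cosh\pi b=K$. For $K>1$ these are semicircles of hyperbolic radius $\rho_0$ centred at $\Theta=\pm c$, where

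$$
\coth\rho_0=K,\qquad \sinh c=\sinh\rho_0\cosh\pi b. \tag{2.3}
$$

Equivalently, they are the curves $|z_{\pm c}|=s_0$, with $s_0=\tanh(\rho_0/2)$. Note that $c>\rho_0$.

The exterior $\Sigma$ is therefore the half disc with two disjoint smaller half discs removed. The two semicircles are glued by $z\mapsto-\bar z$ and form the strut. The black hole horizon is the segment $|\Theta|<c-\rho_0$, of length $L=2(c-\rho_0)$. The rays $|\Theta|>c+\rho_0$ form the acceleration horizon $r=-r_+$.

## 3 Hawking radiation of Dirac particles

Consider the equation $(\gamma^\mu\nabla_\mu-m)\Psi=0$ with $m\ge0$. We use the diagonal frame of (2.2) and take $\gamma^a=(\epsilon,\sigma_3,-\sigma_1)$, where $\epsilon=i\sigma_2$. The substitution $\Psi=\Omega^{-1}Y^{-1/2}e^{-i\omega\tau}\psi$ gives

$$
\Big(\sigma_1\partial_X+\sigma_3\partial_Y+m\Omega\,\epsilon+\frac\nu Y\Big)\psi=0,\qquad \nu=-i\omega. \tag{3.1}
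$$

The frequency $\omega$ is real, and the Killing energy is $E=\kappa\omega$. Equation (3.1) is elliptic, so its solutions are real analytic for $Y>0$, $|z|<1$. With $z=se^{i\vartheta}$ and $\psi=s^{-1/2}e^{\epsilon\vartheta/2}\Phi$ it becomes

$$
\Big(\sigma_1s\partial_s+V\epsilon+\sigma_3\partial_\vartheta+\frac{\nu}{\sin\vartheta}\Big)\Phi=0,\qquad V=\frac{2ms}{1-s^2}. \tag{3.2}
$$

A translation sends a solution $\psi$ to the solution $\psi^{(d)}(z)=|z_d'|^{1/2}e^{-\frac\epsilon2\arg z_d'}\psi(z_d)$, where $z_d'=dz_d/dz$.

We consider bounded solutions that obey the following three conditions.

1. At the conformal boundary, $\psi$ is continuous and $\Phi_1=0$. This is the reflecting (MIT bag) condition, and it is invariant under translations. For $m>0$ it selects the standard decay $\psi\sim(1-s)^m$.

2. The spinor is continuous across the strut. Let $\Phi^\pm$ be its polar components about the centres $\pm c$. The two polar frames differ on the strut by a rotation through $\pi$, so
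$$
\Phi^-(s_0,\pi-\vartheta)=\varsigma\,\epsilon\,\Phi^+(s_0,\vartheta). \tag{3.3}
$$
The sign $\varsigma=\pm1$ labels the two spin structures.

3. At the horizons,
$$
\psi=\Omega^{1/2}\begin{pmatrix}N^{-\nu}h(\Theta)\\ N^{\nu}g(\Theta)\end{pmatrix}+o(1). \tag{3.4}
$$
Here $h$ is the amplitude leaving the past horizon and $g$ is the amplitude entering the future horizon. Both transform as scalars under translations.

The current $(\psi^\dagger\sigma_1\psi,\psi^\dagger\sigma_3\psi)$ is conserved. It has no flux through the boundary, and its fluxes through the two sides of the strut cancel. Hence

$$
\int|g|^2d\Theta=\int|h|^2d\Theta, \tag{3.5}
$$

where the integrals run over all horizons. In particular, $h$ determines $g$ uniquely.

We now fix the state, following Ref. [15]. In the Kruskal coordinate $\mathcal U=-Ne^{-\tau}$ and a regular frame, the mode restricts to $(-\mathcal U)^{i\omega-1/2}h(\Theta)$ on the past horizon, with support in $\mathcal U<0$. Its Fourier transform satisfies

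$$
\Big|\int_{-\infty}^0(-\mathcal U)^{i\omega-1/2}e^{ip\,\mathcal U}d\mathcal U\Big|^2=\frac{\pi\,e^{\pi\omega\,\mathrm{sgn}\,p}}{|p|\cosh\pi\omega}.
$$

The fraction of the norm at negative Kruskal frequency is thus $1/(e^{2\pi\omega}+1)$. This is the occupation number of the mode in the Kruskal vacuum of the black hole horizon, whatever the profile $h$.

Let $h$ be supported on the black hole horizon, and let $\mathsf th$ be the restriction of $g$ to the acceleration horizon. Summing over an orthonormal basis of profiles, we find the number of escaping particles per unit time and energy,

$$
\frac{d\mathcal R}{dE}=\frac1{2\pi}\,\frac{\mathcal G(E/\kappa)}{e^{E/T_H}+1},\qquad T_H=\frac\kappa{2\pi},\qquad \mathcal G(\omega)=\mathrm{Tr}\,\mathsf t^\dagger\mathsf t. \tag{3.6}
$$

The temperature agrees with Ref. [11], and $\mathcal G$ is the greybody factor summed over all channels. Complex conjugation gives $\mathcal G(-\omega)=\mathcal G(\omega)$, so antiparticles are emitted at the same rate. Equation (3.6) counts the radiation that originates at the black hole. It is the net flux when the modes leaving the acceleration horizon are empty.

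In the slow phase there is no second horizon. The same conservation law then shows that the whole emitted flux returns to the black hole. From now on we take $K>1$.

## 4 Exact greybody factor

We first construct solutions about one centre, then re-expand them about another, and finally impose (3.3). Throughout, $m$ and $\omega$ are fixed and $\gamma=m+\frac12$. The symbol $\lesssim$ denotes an inequality up to a factor that grows at most polynomially in the index $n$.

We call a solution *ingoing* near a point of the horizon if $Y^{-\nu}\psi$ is analytic across $Y=0$ and $h=0$ there. Such a solution is determined by $g$. Indeed, insert $\psi=Y^\nu\sum_lY^l\psi^{[l]}(X)$ in (3.1). For $l\geq1$, the equation expresses $(l+2\nu)\psi^{[l]}_1$ and $l\psi^{[l]}_2$ through the lower coefficients.

**Multipoles.** The ansatz $\Phi=(A(s)S(\vartheta),B(s)C(\vartheta))^T$ separates (3.2) into

$$
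(s\partial_s-V)A=\lambda B,\qquad (s\partial_s+V)B=\lambda A, \tag{4.1}
$$

$$
\Big(\partial_\vartheta+\frac\nu{\sin\vartheta}\Big)S=-\lambda C,\qquad \Big(\partial_\vartheta-\frac\nu{\sin\vartheta}\Big)C=\lambda S. \tag{4.2}
$$

For $\lambda=\lambda_n=n+\nu+\frac12$, with $n=0,1,\dots$, Eq. (4.2) has the solution

$$
C_n=\sin^\nu\!\vartheta\,\cos\tfrac\vartheta2\;F\big(-n,n+2\nu+1;\nu+\tfrac12;\sin^2\tfrac\vartheta2\big),\qquad S_n(\vartheta)=(-1)^{n+1}C_n(\pi-\vartheta). \tag{4.3}
$$

The polynomial in $C_n$ is proportional to the Jacobi polynomial $P_n^{(\nu-1/2,\nu+1/2)}(\cos\vartheta)$. Therefore $\int_0^\pi C_nC_l\,d\vartheta$ vanishes for $n\neq l$ and is nonzero for $n=l$. The same holds for the $S_n$.

The functions $\Pi_n=s^n(\sin\vartheta)^{-\nu}e^{\epsilon\vartheta/2}(S_n,C_n)^T$ are homogeneous polynomials in $X$ and $Y$, because

$$
\sum_n\frac{(2\nu+1)_n}{n!}\,\Pi_n=\frac{(-Y,\,1-X)^T}{(1-2X+X^2+Y^2)^{\nu+1}} .
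$$

To verify this, note that $Y^\nu$ times the right side solves (3.1) with $m=0$. Its homogeneous parts then solve (4.2), with the same behaviour at $\vartheta=0$ as (4.3). Factorising the denominator and expanding gives

$$
|\Pi_n|\lesssim\max(|X+iY|,|X-iY|)^n, \tag{4.4}
$$

also for complex $X$ and $Y$.

For the radial system, write $A,B=s^\lambda(1-s^2)^m(F_1\pm sF_2)$, with $F_1,F_2$ functions of $\sigma=s^2$. Then (4.1) reads

$$
(1-\sigma)F_1'=m(F_1+F_2),\qquad (1-\sigma)\big[\sigma F_2'+(\lambda+\tfrac12)F_2\big]=m(F_1+\sigma F_2).
$$

Two solutions are, with the upper signs for $A$ and $\hat A$,

$$
A,B=s^\lambda(1-s^2)^m\Big[F\big(m,\lambda+\gamma;\lambda+\tfrac12;s^2\big)\pm\frac{ms}{\lambda+\frac12}F\big(m+1,\lambda+\gamma;\lambda+\tfrac32;s^2\big)\Big], \tag{4.5}
$$

$$
\hat A,\hat B=\frac{\Gamma(m+1)\Gamma(\lambda+\gamma)}{\Gamma(2m+1)\Gamma(\lambda+\frac12)}\,s^\lambda(1-s^2)^m\Big[F\big(m,\lambda+\gamma;2m+1;1-s^2\big)\mp sF\big(m+1,\lambda+\gamma;2m+1;1-s^2\big)\Big]. \tag{4.6}
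$$

The pair (4.6) obeys the boundary condition at $s=1$. For $\lambda=\lambda_n$ and $s\to0$ we have $A,B\sim s^\lambda$ and $\hat A,\hat B\sim\mp s^{-\lambda}$. The constant Wronskian is thus $A\hat B-B\hat A=2$.

Let $\psi_n$ and $\hat\psi_n$ be the solutions built from (4.5) and (4.6) with $\lambda=\lambda_n$. Explicitly,

$$
\psi_n=s^{-\lambda_n}\Big[\frac{A_n+B_n}2+\frac{A_n-B_n}{2s}(X\sigma_3-Y\sigma_1)\Big]Y^\nu\,\Pi_n, \tag{4.7}
$$

and $\hat\psi_n$ is the same expression with hats. The regular mode $\psi_n$ is ingoing on the whole diameter. The multipole $\hat\psi_n$ is ingoing except at the origin. Their amplitudes $g$ are $p_n$ and $q_n$ respectively, where, with $X=\tanh(\Theta/2)$,

$$
p_n(\Theta)=\frac{B_n(X)}{(\sinh\Theta)^{\nu+1/2}},\qquad
q_n(\Theta)=\frac1{|\sinh\Theta|^{\nu+1/2}}\begin{cases}\hat B_n(X),&\Theta>0,\\ (-1)^n\hat A_n(|X|),&\Theta<0.\end{cases} \tag{4.8}
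$$

The function $p_n$ extends analytically through $\Theta=0$, where it has a zero of order $n$.

**Estimates.** We need three bounds on the radial functions.

(a) On each disc $|s|\le R<1$, the functions $s^{-\lambda_n}A_n$ and $s^{-\lambda_n}B_n$ are bounded and tend uniformly to 1 as $n\to\infty$. This follows from the series in (4.5) by dominated convergence. The ratio $(\lambda_n+\gamma)_l/(\lambda_n+\frac12)_l$ tends to 1, and its modulus is at most $(m+1)_l/l!$.

(b) Both series in (4.6) are majorised by the binomial series of $(1-|1-s^2|)^{-|\lambda_n+\gamma|}$. Thus, for $\mathrm{Re}\,s>0$ and $|1-s^2|<1$,

$$
|\hat A_n|,|\hat B_n|\lesssim|1-s^2|^m\,|s|^n\,(1-|1-s^2|)^{-n-m-1-|\omega|}.
$$

For real $s$ bounded away from zero this is $\lesssim(1-s)^ms^{-n}$. In particular,

$$
|q_n(\Theta)|\lesssim e^{-\gamma|\Theta|}\,|\tanh(\Theta/2)|^{-n}\qquad\text{for }|\Theta|\ge\rho_0. \tag{4.9}
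$$

(c) On compact subsets of $\{|s|<1,\ \mathrm{Re}\,s>0\}$ we have $|\hat A_n|,|\hat B_n|\lesssim|s|^{-n}$. To prove this, set $w_\pm=s^{\lambda_n}(\hat A_n\pm\hat B_n)$, so that

$$
s\partial_sw_+=2\lambda_nw_++Vw_-,\qquad s\partial_sw_-=Vw_+ .
$$

Start from a real $s_1<1$ larger than every $|s|$ in the set, where $|w_\pm|\lesssim1$ by (b). Integrate along a straight line in $\ln s$. Since $|s|$ decreases on this path, the propagator $(s/s')^{2\lambda_n}$ has modulus at most $e^{\pi|\omega|}$. Gronwall's inequality then gives $|w_\pm|\lesssim1$.

**Change of centre.** For $d\ne0$, define coefficients $U_{nl}(d)$ by

$$
q_l(\Theta+d)=\sum_{n\ge0}U_{nl}(d)\,p_n(\Theta). \tag{4.10}
$$

This system is triangular. Each $U_{nl}(d)$ is a finite combination of the first $n+1$ Taylor coefficients of $q_l$ at $d$. For example, $U_{0l}(d)=2^{\nu+1/2}q_l(d)$.

Fix $R,R'\in(0,1)$ and $d_0>2\,\mathrm{artanh}R+2\,\mathrm{artanh}R'$. We claim that

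$$
|U_{nl}(d)|\le\mathrm{const}\cdot e^{-\gamma|d|}R^{-n}R'^{\,-l}\qquad\text{for }|d|\ge d_0. \tag{4.11}
$$

Consider the power series $\sum c_nX^n$ with norm $\sum|c_n|R^n$. By (a), $\Omega^{\nu+1/2}p_n=X^n(1+\delta_n(X))$, where $\delta_n(0)=0$ and $\|\delta_n\|\to0$. The map $X^n\mapsto X^n(1+\delta_n)$ is therefore the identity plus a compact operator. It is injective because it is triangular, so it has a bounded inverse.

It follows that $\sum_n|U_{nl}|R^n$ is bounded by a constant times the supremum of $|q_l(\Theta+d)|$ on a disc $|X|\le R_1$, with $R_1$ slightly larger than $R$. On that disc, the argument of $\hat A_l$ or $\hat B_l$ lies in the right half of the unit disc, and its modulus is strictly larger than $R'$. Bound (c) now gives (4.11) for bounded $|d|$. For large $|d|$ the argument is within $O(e^{-|d|})$ of 1, and (b) gives (4.11).

By (a), (4.4) and (4.11), the series $\sum_nU_{nl}(d)\psi_n$ converges for $|z|<\tanh(|d|/2)$ to an ingoing solution. It has the same amplitude $g$ as $\hat\psi_l^{(-d)}$, so the two solutions are equal there.

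**The strut.** Near the two semicircles, write the field as $\sum_n\big(x_n^\pm\psi_n^{(\pm c)}+y_n^\pm\hat\psi_n^{(\pm c)}\big)$. Put $\varsigma_n=(-1)^n\varsigma$. By (4.3), condition (3.3) holds if, for every $n$ and at $s=s_0$,

$$
x^-A+y^-\hat A=-\varsigma_n(x^+B+y^+\hat B),\qquad x^-B+y^-\hat B=\varsigma_n(x^+A+y^+\hat A).
$$

Solving with the help of the Wronskian, we get

$$
\begin{pmatrix}y_n^+\\y_n^-\end{pmatrix}=\mathsf T_n\begin{pmatrix}x_n^+\\x_n^-\end{pmatrix},\qquad
\mathsf T_n=\frac{-1}{\hat A_n^2+\hat B_n^2}\begin{pmatrix}A_n\hat A_n+B_n\hat B_n&2\varsigma_n\\-2\varsigma_n&A_n\hat A_n+B_n\hat B_n\end{pmatrix}\Bigg|_{s=s_0}. \tag{4.12}
$$

The denominator never vanishes. Indeed, (4.1) gives $s\partial_s\mathrm{Re}(\hat A\hat B^*)=(n+\frac12)(|\hat A|^2+|\hat B|^2)$, and hence

$$
|\hat A_n^2+\hat B_n^2|\ge2\,|\mathrm{Re}\,\hat A_n\hat B_n^*|=(2n+1)\int_{s_0}^1\big(|\hat A_n|^2+|\hat B_n|^2\big)\frac{ds}s\ \ge\ \mathrm{const}\cdot s_0^{-2n}.
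$$

In the last step, the Wronskian and (a) bound the integrand below by a multiple of $s^{-2n}$ on a fixed interval $[s_0,s_1]$. Together with (a) and (b), this proves

$$
\|\mathsf T_n\|\lesssim s_0^{2n}. \tag{4.13}
$$

**The emitted wave.** Let $h$ be smooth, with compact support in $|\Theta|<L/2$, and define

$$
\psi_h=\mathcal N\int h(\xi)\,\hat\psi_0^{(\xi)}\,d\xi,\qquad \mathcal N=\frac{\Gamma(1+\nu)}{2^{\nu+1/2}\sqrt\pi\,\Gamma(\frac12+\nu)} .
$$

Near its centre $X'=\tanh(\xi/2)$, Eqs. (4.6) and (4.7) give

$$
\hat\psi_0^{(\xi)}=Y^\nu\Big[(1-X'^2)^{\nu+1/2}\,\frac{(Y,\,X-X')^T}{|z-X'|^{2\nu+2}}+O\big(\ln|z-X'|\big)\Big].
$$

The remainder is integrable, and its upper component tends to zero as $Y\to0$ for $X\neq X'$. The lower component of the leading term is odd in $X-X'$. Its integral against a smooth function is therefore bounded and tends to a principal value. The upper component concentrates at $X'=X$, with

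$$
\int_{\mathbb R}\frac{Y^{\nu+1}\,dX'}{|z-X'|^{2\nu+2}}=Y^{-\nu}\,\frac{\sqrt\pi\,\Gamma(\frac12+\nu)}{\Gamma(1+\nu)}.
$$

Since $d\xi=\Omega\,dX'$, we conclude that $\psi_h$ is bounded and satisfies (3.4) with the prescribed $h$. It is ingoing outside the support of $h$.

**The full solution.** We look for a solution of the form

$$
\psi=\psi_h+\sum_{\pm,n}y_n^\pm\,\hat\psi_n^{(\pm c)}.
$$

Define $v_n^\pm(\xi)=U_{n0}(\pm c-\xi)$ and $(\mathsf Uy)_n^\pm=\sum_lU_{nl}(\pm2c)\,y_l^\mp$. The regular coefficients about the two centres are $x=\mathcal N\int hv\,d\xi+\mathsf Uy$. With $\mathsf T=\bigoplus_n\mathsf T_n$, the strut condition becomes

$$
(1-\mathsf{TU})\,y=\mathcal N\int h(\xi)\,\mathsf Tv(\xi)\,d\xi. \tag{4.14}
$$

We solve this equation in the space where $y_n/s_0^n$ is square summable. Since $c>\rho_0$, we can choose $R$ with $s_0<R<\tanh(c/2)$. By (4.11) and (4.13), the entries of $\mathsf{TU}$ in this space are $\lesssim(s_0/R)^{n+l}$. Thus $\mathsf{TU}$ is of trace class, and its finite truncations converge geometrically.

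The right side of (4.14) is $O((\varrho s_0)^n)$ for some $\varrho<1$, and so is any solution $y$. By (b), (c) and (4.4), the multipole series then converges uniformly on $\Sigma$ and slightly beyond the strut. Its sum is bounded, obeys the boundary condition, and is ingoing at both horizons.

It remains to show that $1-\mathsf{TU}$ is injective. If $y=\mathsf{TU}y$, the multipole series alone satisfies conditions 1–3 with $h=0$. Then $g=0$ by (3.5). The series is ingoing, so it vanishes near the horizon, and by analyticity it vanishes on $\Sigma$. Projecting onto $S_n$ and $C_n$ on the semicircles gives

$$
x_n^\pm(A_n,B_n)+y_n^\pm(\hat A_n,\hat B_n)=0,
$$

so $y=0$ by the Wronskian. The Fredholm alternative now shows that $1-\mathsf{TU}$ is invertible for every real $\omega$.

Reading off $g$ at the point $\Theta=\eta$ of the acceleration horizon, we obtain the kernel of $\mathsf t$,

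$$
\boxed{\ \mathsf t(\eta,\xi)=\mathcal N\Big\{q_0(\eta-\xi)+\sum_{\pm,n}q_n(\eta\mp c)\big[(1-\mathsf{TU})^{-1}\mathsf Tv(\xi)\big]_n^\pm\Big\},\ } \tag{4.15}
$$

and the greybody factor

$$
\boxed{\ \mathcal G(\omega)=\int_{|\eta|>c+\rho_0}d\eta\int_{|\xi|<c-\rho_0}d\xi\;|\mathsf t(\eta,\xi)|^2 .\ } \tag{4.16}
$$

These formulas hold for all $b>0$, $K>1$, $m\ge0$ and real $\omega$, and for both spin structures. The series (4.15) converges geometrically at every point of the open integration domain. We show in the next section that the integral is finite.

The greybody factor is also strictly positive. If $\mathsf th=0$, the solution is ingoing with zero amplitude at the acceleration horizon. It then vanishes identically, and so $h=0$. Hence there is no energy threshold for emission, whatever the mass $m$.

## 5 Emission from large black holes

Let $L\to\infty$ at fixed $K$. The two centres then decouple, and $\Sigma$ is replaced by two half annuli $s_0\le|z_{\pm c}|<1$ glued along the strut. The construction of Section 4 applies to this space with $\mathsf U=0$. For a source in the annulus $j'=\pm$ and a point of the acceleration horizon in the annulus $j=\pm$, it gives

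$$
\mathsf t_\infty^{jj'}(\eta,\xi)=\mathcal N\Big\{\delta_{jj'}\,q_0(\eta-\xi)+\sum_nq_n(\eta-jc)\,\mathsf T_n^{jj'}\,U_{n0}(j'c-\xi)\Big\}, \tag{5.1}
$$

where $j\eta>c+\rho_0$ and $j'\xi<c-\rho_0$. We first find the singular values of $\mathsf t_\infty$ and then compare it with $\mathsf t$.

**Singular values.** On the first annulus, put $u=\ln(s/s_0)$ and $\Phi=\Phi^+$. On the second, put $u=-\ln(s/s_0)$ and $\Phi=-\varsigma\epsilon\Phi^-$, and replace $\vartheta$ by $\pi-\vartheta$. The space becomes the strip $|u|<u_0$, $0<\vartheta<\pi$, with $u_0=-\ln s_0=\mathrm{arcosh}\,K$.

By (3.3), $\Phi$ is continuous at $u=0$. Equation (3.2) reads

$$
\Big(\partial_\vartheta+\frac\nu{\sin\vartheta}\Big)\Phi_1+D\Phi_2=0,\qquad \Big(\partial_\vartheta-\frac\nu{\sin\vartheta}\Big)\Phi_2+D^\dagger\Phi_1=0, \tag{5.2}
$$

where $D=\partial_u+V$, $D^\dagger=-\partial_u+V$ and $V=m/\sinh(u_0-|u|)$. The boundary conditions are $\Phi_1=0$ at $u_0$ and $\Phi_2=0$ at $-u_0$.

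The black hole horizon is now $\vartheta=\pi$, and the acceleration horizon is $\vartheta=0$. The limits of $(\tan\frac\vartheta2)^{-\nu}\Phi_2$ at these two edges are $h$ and $g$ respectively, up to fixed unitary maps from $L^2(d\Theta)$ to $L^2(du)$.

The inverse of $D$ is the integral operator

$$
(J\varphi)(u)=\int_{-u_0}^u\exp\Big(-\int_{u'}^uV\Big)\varphi(u')\,du' .
$$

Its kernel lies between 0 and 1, and both $J$ and $J^\dagger$ are injective. The singular value decomposition therefore gives two real orthonormal bases $\mathsf a_i,\mathsf b_i$ of bounded functions, and numbers $0<\mu_1\le\mu_2\le\dots$, such that

$$
D\mathsf b_i=\mu_i\mathsf a_i,\qquad D^\dagger\mathsf a_i=\mu_i\mathsf b_i,\qquad \mathsf a_i(u_0)=\mathsf b_i(-u_0)=0,\qquad \sum_i\mu_i^{-2}\le2u_0^2. \tag{5.3}
$$

For $u>0$, the pair $(-i\mathsf a,\mathsf b)$ solves (4.1) with $\lambda=i\mu$. Its Wronskian with (4.6) vanishes at the boundary, so it is proportional to (4.6). Each $\mu_i$ is thus simple.

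The map $(\mathsf a,\mathsf b)(u)\mapsto(\mathsf b,\mathsf a)(-u)$ is a symmetry of (5.3), so $\mathsf a(0)=\pm\mathsf b(0)$. Conversely, a solution on $u>0$ with this property extends by reflection. The $\mu_i$ are therefore the positive roots of $\hat A^2+\hat B^2=0$ at $s=s_0$ and $\lambda=i\mu$. Explicitly,

$$
F\big(m,\gamma+i\mu;2m+1;1-s_0^2\big)^2+s_0^2\,F\big(m+1,\gamma+i\mu;2m+1;1-s_0^2\big)^2=0. \tag{5.4}
$$

For $m=0$ the roots are $\mu_i=(2i-1)\pi/(4\,\mathrm{arcosh}\,K)$, with index $i=1,2,\dots$

Now project (5.2) by setting $S=\int\mathsf a_i\Phi_1du$ and $C=\int\mathsf b_i\Phi_2du$. The boundary terms vanish, and we find

$$
\Big(\partial_\vartheta+\frac\nu{\sin\vartheta}\Big)S=-\mu_iC,\qquad\Big(\partial_\vartheta-\frac\nu{\sin\vartheta}\Big)C=-\mu_iS.
$$

Nothing leaves the acceleration horizon, so $S\to0$ at $\vartheta=0$. This fixes

$$
C\propto(\tan\tfrac\vartheta2)^{\nu}\,F\big(i\mu_i,-i\mu_i;\tfrac12+\nu;\sin^2\tfrac\vartheta2\big).
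$$

By Gauss's formula for $F$ at unit argument, the ratio of the amplitudes at $\vartheta=0$ and $\vartheta=\pi$ is

$$
\frac{\Gamma(\frac12+\nu+i\mu_i)\,\Gamma(\frac12+\nu-i\mu_i)}{\Gamma(\frac12+\nu)^2}.
$$

Thus $\mathsf t_\infty$ is diagonal in the basis $\mathsf b_i$. Using $|\Gamma(\frac12+ip)|^2=\pi/\cosh\pi p$, we obtain

$$
\boxed{\ \mathcal G_\infty(\omega)=\mathrm{Tr}\,\mathsf t_\infty^\dagger\mathsf t_\infty=\sum_{i\ge1}\frac{\cosh^2\pi\omega}{\cosh^2\pi\omega+\sinh^2\pi\mu_i}.\ } \tag{5.5}
$$

The sum converges by (5.3). The strut carries the de Sitter metric $\sinh^2\!\rho_0\,(d\vartheta^2-\sin^2\!\vartheta\,d\tau^2)$. Each term of (5.5) is the transmission probability of a Kaluza–Klein fermion on this two-dimensional space.

**Comparison with finite $L$.** Let $j=\mathrm{sgn}\,\eta$ and $w=(1-\mathsf{TU})^{-1}\mathsf{TUT}v(\xi)$. Equation (4.15) splits as

$$
\mathsf t=\mathsf t_\infty^{j+}+\mathsf t_\infty^{j-}+\mathsf r,\qquad
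\mathsf r=\mathcal N\sum_nq_n(\eta+jc)\,(\mathsf Tv)_n^{-j}+\mathcal N\sum_{\pm,n}q_n(\eta\mp c)\,w_n^\pm . \tag{5.6}
$$

Put $e(\xi)=e^{-\gamma|\xi-c|}+e^{-\gamma|\xi+c|}$. Apply (4.11) with a radius slightly smaller than $s_0$, together with (4.13). For every $\delta>0$, and uniformly in $|\xi|<L/2$, this gives

$$
|(\mathsf Tv)_n^\pm|\le\mathrm{const}\cdot(s_0+\delta)^n\,e(\xi).
$$

Choose $s_0+\delta<R<\tanh(c/2)$. Equation (4.11) first bounds $w$ in the weighted norm. The identity $w=\mathsf{TU}(\mathsf Tv+w)$ then gives

$$
|w_n^\pm|\lesssim e^{-2\gamma c}\,(s_0^2/R)^n\,e(\xi).
$$

In the first sum of (5.6), $q_n$ is evaluated at a distance larger than $2c$. By (4.9), both sums therefore converge geometrically in $L^2(d\eta\,d\xi)$, and

$$
\|\mathsf r\|_{L^2}\le\mathrm{const}\cdot e^{-2\gamma c}. \tag{5.7}
$$

The kernel $\mathsf t_\infty$ is square integrable by (5.5). Hence $\mathcal G(\omega)$ is finite for every $L>0$. As $L\to\infty$ we may keep $R$ fixed, and $\|\mathsf{TU}\|\to0$, so the constant in (5.7) is uniform.

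Finally, suppose $|\xi-j'c|\ge\rho_0+1$. Equations (4.9), (4.11) and (4.13) bound the $L^2(d\eta)$ norm of $\mathsf t_\infty^{jj'}$ by $\mathrm{const}\cdot e^{-\gamma|\xi-j'c|}$. Restricting $\xi$ to $|\xi|<L/2$ thus changes (5.5) by $O(e^{-4\gamma c})$. The cross term between $\mathsf t_\infty^{j+}$ and $\mathsf t_\infty^{j-}$ is $O(c\,e^{-2\gamma c})$. Near the two ends of the interval, this last bound uses the Cauchy–Schwarz inequality and (5.5). Since $2c=L+2\rho_0$, we arrive at

$$
\boxed{\ \mathcal G(\omega)=\mathcal G_\infty(\omega)+O\big(L\,e^{-(m+1/2)L}\big)\ } \tag{5.8}
$$

at fixed $K$, $m$ and $\omega$.

**Total rate.** The limiting spectrum can be integrated exactly. With $x=e^{-2\pi\omega}$ and $p=e^{-2\pi\mu_i}$, one term of (5.5) contributes

$$
\int_0^\infty\frac{d\omega}{e^{2\pi\omega}+1}\,\frac{\cosh^2\pi\omega}{\cosh^2\pi\omega+\sinh^2\pi\mu_i}=\frac{p}{2\pi(1+p)}\int_0^1\Big(\frac1{x+p}+\frac1{1+px}\Big)dx .
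$$

Inserting this in (3.6) gives the number of particles emitted per unit time,

$$
\boxed{\ \mathcal R_\infty=\frac{T_H}{2\pi}\sum_{i\ge1}\Big[\ln\big(1+e^{-2\pi\mu_i}\big)+\frac{2\pi\mu_i}{e^{2\pi\mu_i}+1}\Big].\ } \tag{5.9}
$$

The sum is the entropy of a set of fermionic levels $\mu_i$ at temperature $1/2\pi$.

For heavy particles, the inequality $V\ge m/\sinh u_0$ gives $\|J\|\le\sinh u_0/m$, that is, $\mu_1\ge m/\sqrt{K^2-1}$. A test function supported in $|u|<\delta$ gives $\mu_1\le m/\sinh(u_0-\delta)+O(1/\delta)$. Hence $\mu_1/m\to1/\sqrt{K^2-1}$ as $m\to\infty$.

For large $\mu_1$, the sum in (5.9) lies between its first term and $\mathrm{const}\cdot\mu_1^3e^{-2\pi\mu_1}$, by the last inequality in (5.3). It follows that

$$
\ln\frac{\mathcal R_\infty}{T_H}=-\frac{2\pi m}{\sqrt{K^2-1}}\,\big(1+o(1)\big),\qquad m\to\infty. \tag{5.10}
$$

## 6 Discussion

We have obtained the Hawking spectrum of Dirac particles from the rapidly accelerating BTZ black hole. The calculation keeps the full angular dependence and the junction condition at the strut. It requires no WKB, low-frequency or averaging approximation.

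The occupation number at the horizon is Fermi–Dirac, with the temperature found in Ref. [11], and it is independent of the particle mass. The escaping flux does depend on the mass. By (5.10), the emission of heavy particles from a large black hole is suppressed by a Boltzmann factor at the de Sitter temperature $\sqrt{K^2-1}/2\pi$ of the strut.

Acceleration also decides whether radiation escapes at all. With reflecting boundary conditions nothing escapes in the slow phase, while every frequency is partly transmitted in the rapid phase. For massless particles, Eq. (5.9) switches on at $K=1$ with the exponential factor $\exp[-\pi^2/(2\,\mathrm{arcosh}\,K)]$. Moreover, $\mathcal G$ tends to a finite limit as the horizon grows, because only the neighbourhood of the strut transmits radiation.

For a finite black hole our result is a convergent series, and the closed form holds in the limit (5.8). We have treated a test field with the standard reflecting boundary condition. The critical value $K=1$, rotation, back-reaction and the minimal-length corrections of Ref. [11] have not been considered.
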